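\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
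\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Campana points beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count Campana points of bounded height on the orbifold defined by $n+1$ hyperplanes in general position in $\PP^{n-1}$, with multiplicities $m_0,\dots,m_n$. When three multiplicities equal $2$, we prove an asymptotic formula with a positive leading constant and a power saving, for every $n\geq 3$ and with no condition on the other multiplicities. For $n=3$ a thin set is removed. Thus $\sum 1/m_i$ may be arbitrarily close to $3/2$, whereas the classical circle method cannot go below $2$. The proof uses Iwaniec's method for Sali\'e sums on the minor arcs, and a bound for sums of two squareful numbers that was recently deduced from Vojta's inequality.
\end{abstract}

\maketitle
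\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the density of Campana points on projective space with a boundary made of hyperplanes. Let $m_0,\dots,m_n\geq 2$ be integers, let $c_0,\dots,c_{n-1}$ be non-zero integers and put $c_n=-1$. We identify $\PP^{n-1}$ with the hyperplane $c_0x_0+\dots+c_nx_n=0$ in $\PP^n$ and equip it with the $\QQ$-divisor
$$
\Delta=\sum_{i=0}^n\Big(1-\frac1{m_i}\Big)\{x_i=0\}.
$$
A non-zero integer is \emph{$m$-full} if each of its prime factors occurs with exponent at least $m$, and \emph{squareful} if it is $2$-full. The Campana points of height at most $B$ on $(\PP^{n-1},\Delta)$ are counted by
\begin{equation}\label{eq:N}
N(\PP^{n-1},\Delta;B)=\frac12\#\left\{\bx\in\ZZ_{\neq0}^{n+1}:
\begin{array}{l}
\gcd(x_0,\dots,x_n)=1,\ |\bx|\leq B\\
x_i\text{ is $m_i$-full for all }i\\
c_0x_0+\dots+c_nx_n=0
\end{array}\right\},
\end{equation}
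where $|\cdot|$ is the maximum norm. Put
$$
\Gamma=\sum_{i=0}^n\frac1{m_i}-1.
$$
The orbifold is log-Fano when $\Gamma>0$. The conjecture of Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTV} then predicts growth of order $B^\Gamma$, once a thin set has been discarded.

Browning and Yamagishi \cite[Theorem 1.1]{BY} proved that \eqref{eq:N} is $cB^\Gamma+O(B^{\Gamma-\eta})$, for some $c\geq0$ and $\eta>0$, provided that
\begin{equation}\label{eq:BY}
\sum_{i\neq j}\frac1{m_i(m_i+1)}\geq1\quad\text{for some }j.
\end{equation}
This forces $\sum 1/m_i>3$. Van Valckenborgh \cite{VV} had earlier treated $m_0=\dots=m_n=2$ for $n\geq4$, and there are extensions to diagonal hypersurfaces of higher degree in \cite{BBK,Zh}. As is pointed out in \cite{BBK}, no improvement of the underlying mean value estimates can reach the range
\begin{equation}\label{eq:barrier}
\sum_{i=0}^n\frac1{m_i}\leq2.
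\end{equation}
Indeed, square-root cancellation in every exponential sum would still leave an error $B^{(\Gamma+1)/2}\geq B^\Gamma$. For $n\geq3$, the only case of \eqref{eq:barrier} that we know in the literature is that of four squareful numbers. It is due to Shute \cite{Shu}, with a gap filled by Bernert and Diao \cite{BD}. The case of three squareful numbers, where $n=2$, was settled in \cite{BD} and by van Rijn \cite{vR}.

We shall show that \eqref{eq:BY} can be dropped altogether as soon as three of the multiplicities equal $2$.

\begin{thm}\label{t:1}
Let $n\geq4$ and suppose that at least three of $m_0,\dots,m_n\geq2$ are equal to $2$. Then there are constants $c>0$ and $\eta>0$ such that
$$
N(\PP^{n-1},\Delta;B)=cB^\Gamma+O(B^{\Gamma-\eta}).
$$
\end{thm}

The constant $c$ is the convergent sum of products of local densities in \eqref{eq:c}. It is positive for every choice of the coefficients $c_i$. For comparison, take $\bmm=(2,2,2,m,\dots,m)$ with $m\geq3$. Then \eqref{eq:BY} asks for $n\geq3+m(m+1)/2$, and even optimal mean value estimates would need $n>2+m/2$. Theorem \ref{t:1} needs only $n\geq4$.

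For $n=3$ one has to allow for accumulating sets. If the $c_i$ are $\pm1$ and $\bmm=(2,2,2,m)$, the line $c_0x_0+c_1x_1=0$ carries $\gg B^\Gamma$ Campana points. For $m=2$ the full count is $\gg B\log B$, by \cite[Theorem 1.2]{BY}. We write $N^\circ(\PP^2,\Delta;B)$ for the count \eqref{eq:N} after removal of the thin set on which $\prod_{i=0}^3c_ix_i$ is a square.

\begin{thm}\label{t:2}
Let $n=3$ and let $\bmm$ be a permutation of $(2,2,2,m)$, for any $m\geq2$. Then there are constants $c>0$ and $\eta>0$ such that
$$
N^\circ(\PP^2,\Delta;B)=cB^{\frac12+\frac1m}+O(B^{\frac12+\frac1m-\eta}).
$$
If $m$ is odd, then $c$ is given by \eqref{eq:c}.
\end{thm}

For each $n\geq3$ these theorems cover infinitely many $\bmm$ in the range \eqref{eq:barrier}, with $\sum1/m_i$ arbitrarily close to $3/2$. They stop short of the whole log-Fano range, since our method gives nothing when fewer than three multiplicities equal $2$. Also, for even $m$ in Theorem \ref{t:2}, we prove that $c$ exists and is positive but we do not evaluate it.

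We use the following result of Bernert and Diao \cite[Proposition 2]{BD}, which extends \cite[Theorem A]{Jus} to summands of either sign.

\begin{prop}[Bernert--Diao]\label{p:BD}
Let $\ve>0$. Uniformly in the non-zero integer $N$, there are $O_\ve(B^\ve)$ pairs of squareful integers $s_1,s_2$ with $|s_1|,|s_2|\leq B$ and $s_1+s_2=N$.
\end{prop}

Its proof rests on Vojta's truncated inequality for $(\PP^1)^k$, from the recent preprint \cite[Theorem A]{OA}, and so Theorems \ref{t:1} and \ref{t:2} rest on that too. It enters only in Lemma \ref{l:tail}, where we use it as in \cite{BD} to discard the points having a coordinate far from a perfect power. What remains is to count solutions of
\begin{equation}\label{eq:diag}
A_0u_0^2+A_1u_1^2+A_2u_2^2+A_3u_3^{m_3}+\dots+A_nu_n^{m_n}=0,
\end{equation}
with a power saving, when the $A_j$ may be as large as a small power of $B$.

This is done in \S\ref{s:circle}. We view \eqref{eq:diag} as the representation of a sparse sequence of integers by a ternary quadratic form. For definite forms without weights there are uniform results of Blomer \cite{Bl}, and a remark in \cite{BD}, credited to him, notes that they apply to sums of three positive squareful numbers. We need weights and indefinite forms, so we give a direct argument. On the minor arcs we follow the method of Iwaniec \cite{Iw} and Duke \cite{Du}, but without a spectral expansion. As in \cite{DFI2}, the resulting sums of Sali\'e sums are estimated through bilinear forms with Kloosterman fractions. On the major arcs the large sieve lets us shorten the singular series enough to average it over the sparse sequence.

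Theorem \ref{t:1} is deduced in \S\ref{s:manin} and Theorem \ref{t:2} in \S\ref{s:lines}. When $n=3$ and $m$ is even, the sequence lies in one square class and our minor arc bound does not apply. In that case we show instead that the normalised minor arc contribution converges at a power rate.

\subsection*{Notation}
Implied constants may depend on $\bmm$, $\bc$ and $\ve$, and on the parameter $\delta$ introduced below. We put $e(x)=e^{2\pi ix}$. In a fraction $\bar a/q$, the bar denotes the inverse modulo $q$. We write $q\mid D^\infty$ if every prime factor of $q$ divides $D$. For $0<|D|\leq B^{O(1)}$ there are $O(B^\ve)$ such $q$ with $|q|\ll B$.

\section{The circle method with three squares}\label{s:circle}

From now on $\bc$ is any fixed vector of non-zero integers, so that we may assume $m_0=m_1=m_2=2$. Let $n\geq3$ and $m=\max_jm_j$. For $\bg\in\NN^{n+1}$ put
$$
A_j=c_j\gamma_j,\qquad A=A_0A_1A_2,\qquad U_j=(B/\gamma_j)^{1/m_j}.
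$$
Let $M_{\bc;\bg}(B)$ be the number of solutions of \eqref{eq:diag} with $1\leq u_j\leq U_j$ for all $j$.

Let $\kappa=1/(100m)$, let $\delta>0$ be sufficiently small in terms of $\bmm$, and let $B$ be large. We work with any parameters $P,V,Z$ such that
$$
\tfrac12B^\delta\leq P\leq B^\delta,\qquad
\tfrac12B^{\kappa/100}\leq V\leq B^{\kappa/100},\qquad
\tfrac12B^\kappa\leq Z\leq B^\kappa,
$$
and we assume that $|\bg|\leq P$. We write $X\lesssim Y$, or $X=O^*(Y)$, if $X\ll P^CY$ with $C$ depending only on $\bmm$. In particular $C$ does not depend on $\delta$, and this notation absorbs factors $B^\ve$.

Let $Q=A_0u_0^2+A_1u_1^2+A_2u_2^2$. Let $\mathcal U$ be the set of $\bu=(u_3,\dots,u_n)$ with $1\leq u_j\leq U_j$, and put
$$
N_\bu=-\sum_{j\geq3}A_ju_j^{m_j}.
$$
Thus $\#\mathcal U\leq B^{\Gamma-1/2}$ and $N_\bu\ll B$. Throughout this section $N$ and $N'$ are integers of size $O(B)$.

\begin{lem}\label{l:trivial}
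The equation $Q=N$ has $O(B^{1/2+\ve})$ integer solutions with $u_j\ll B^{1/2}$. If $-AN$ is not a square, then $O(B^\ve)$ of them have a prescribed value in any one coordinate.
\end{lem}

\begin{proof}
Fix $u_2$, say. If $A_2u_2^2\neq N$, there are $O(B^\ve)$ pairs $(u_0,u_1)$, by \cite[Lemma 3.5]{VW}. At most two values of $u_2$ remain, and each gives $O(B^{1/2})$ pairs. If one of these pairs is non-zero, then $-A_0A_1$ is a square, and hence so is $-AN$.
\end{proof}

Choose a smooth function $w:\RR\to[0,1]$, depending only on $P$, that is supported in $[-1,1+1/P]$, equals $1$ on $[0,1]$, is non-increasing on $[0,\infty)$ and satisfies $w^{(k)}\ll_kP^k$. For $0\leq j\leq2$ let
$$
F_j(\alpha)=\sum_{u\in\ZZ}w(\gamma_ju^2/B)e(\alpha A_ju^2),
$$
and put
$$
R(N)=\int_0^1F_0(\alpha)F_1(\alpha)F_2(\alpha)e(-\alpha N)\rd\alpha.
$$
Let $\mathcal U_0$ be the set of $\bu\in\mathcal U$ for which $-AN_\bu$ is a square, possibly zero. Only $O(B^{1/2}/P)$ terms of $F_j$ have $u=0$ or $|u|>U_j$. Hence Lemma \ref{l:trivial} gives
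\begin{equation}\label{eq:smooth}
8M_{\bc;\bg}(B)=\sum_{\bu\in\mathcal U}R(N_\bu)+O\big(B^{\Gamma+\ve}P^{-1}+B^{1/2+\ve}\#\mathcal U_0\big).
\end{equation}

We separate the major and minor arcs with a cutoff that is invariant under $\mathrm{SL}_2(\ZZ)$. For $z$ in the upper half-plane $\HH$ let
$$
\hgt(z)=\max_{(a,q)\in\ZZ^2\setminus\{\mathbf0\}}\frac{\operatorname{Im}z}{|qz-a|^2}.
$$
Fix a smooth non-increasing function $\psi$ with $\psi(t)=1$ for $t\leq\frac12$ and $\psi(t)=0$ for $t\geq1$. Define
\begin{equation}\label{eq:Psi}
\Psi(z)=\sum_{\substack{\pm(a,q)\\ \gcd(a,q)=1}}\psi\Big(\frac{P^5|qz-a|^2}{\operatorname{Im}z}\Big).
\end{equation}
The lattice $\ZZ z+\ZZ$ has covolume $\operatorname{Im}z$, so at most one term is non-zero and $\Psi(z)=\psi(P^5/\hgt(z))$. We write $R(N)=R_{\mathfrak M}(N)+R_{\mathfrak m}(N)$, where the two terms are obtained by inserting $\Psi(\alpha+i/B)$ and $1-\Psi(\alpha+i/B)$ into the integral.

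\subsection{The major arcs}

For $0\leq j\leq n$ put
$$
S_j(a,q)=\frac1q\sum_{u\bmod q}e\Big(\frac{aA_ju^{m_j}}q\Big),\qquad
I_j(\beta)=\int_0^1e(\beta c_jt^{m_j})\rd t.
$$
We also put
$$
T_q(N)=\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}e\Big(-\frac{aN}q\Big)\prod_{j=0}^2S_j(a,q),\qquad
I_w(\beta)=\prod_{j=0}^2\int_\RR w(t^2)e(\beta c_jt^2)\rd t.
$$
For $\gcd(a,q)=1$, the usual bounds for Gauss sums and Fresnel integrals give
\begin{equation}\label{eq:gauss}
\prod_{j=0}^2S_j(a,q)\ll q^{-3/2}\prod_{j=0}^2\gcd(A_j,q)^{1/2},\qquad I_w(\beta)\ll(1+|\beta|)^{-3/2}.
\end{equation}
In particular $T_q(N)\lesssim q^{-1/2}$. Our approximation to $R(N)$ is
$$
R^*(N)=\frac{U_0U_1U_2}B\sum_{q\leq Z}T_q(N)\int_\RR I_w(\beta)e(-\beta N/B)\rd\beta.
$$

For $N\neq0$ let $\chi$ be the primitive real character attached to $\QQ(\sqrt{-AN})$. We call $N$ \emph{typical} if
\begin{equation}\label{eq:typical}
\Big|\sum_{r\leq X}\chi(r)\Big|\leq X^{1-\kappa}\quad\text{for all }Z^{1/4}\leq X\leq B.
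\end{equation}
This depends only on the square class of $N$, and it fails if $-AN$ is a square.

\begin{lem}\label{l:major}
If $N$ is typical, then $R_{\mathfrak M}(N)=R^*(N)+O^*(B^{1/2}Z^{-\kappa/4})$.
\end{lem}

\begin{proof}
At $z=\alpha+i/B$ the term with $q=0$ in \eqref{eq:Psi} vanishes. For $q\geq1$ and $\alpha=a/q+\beta/B$, the term $(a,q)$ is $\psi(P^5q^2(1+\beta^2)/B)$. On its support we have $U_j/q\geq P^2(1+\beta^2)^{1/2}$ for $j\leq2$. The $k$th derivative of $w(t^2)e(\beta c_jt^2)$ is $O_k(P^k(1+|\beta|)^k)$. So when we apply Poisson summation modulo $q$ to $F_j(\alpha)$, the frequency $h\neq0$ contributes $O_k(U_j(P|h|)^{-k})$. Taking $k$ large, we obtain
$$
R_{\mathfrak M}(N)=\frac{U_0U_1U_2}B\sum_{q\leq B^{1/2}}T_q(N)J_q+O(1),
$$
where
$$
J_q=\int_\RR\psi\big(P^5q^2(1+\beta^2)/B\big)I_w(\beta)e(-\beta N/B)\rd\beta.
$$
By \eqref{eq:gauss} and the monotonicity of $\psi$, the sequence $J_q$ has size and total variation $O(1)$. Deleting $\psi$ changes $J_q$ by $O^*(q^{1/2}B^{-1/4})$. The terms with $q\leq Z$ therefore give $R^*(N)+O^*(ZB^{1/4})$.

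For $q>Z$ write $q=q_0r$, with $q_0\mid(2AN)^\infty$ and $\gcd(r,2AN)=1$. The function $T_q(N)$ is multiplicative in $q$, and evaluation of the Gauss sums gives $T_r(N)=\mu^2(r)\chi(r)/r$. So the terms with $q_0>Z^{1/2}$ contribute $O^*(Z^{-1/4})$ to the sum over $q$. In the other terms we have $r>Z^{1/2}$.

The function $\mu^2(r)\chi(r)1_{\gcd(r,2AN)=1}$ is a Dirichlet convolution $\chi*g$, where
$$
\sum_{l\geq1}\frac{g(l)}{l^s}=\prod_{p\nmid2AN}(1-p^{-2s})\prod_{p\mid2AN}(1-\chi(p)p^{-s}).
$$
Hence $\sum_l|g(l)|l^{\kappa-1}\ll B^\ve$. By \eqref{eq:typical} and the trivial bound, the partial sums of $\chi$ are at most $X^{1-\kappa}Z^{\kappa/4}$ for all $X\leq B$. Those of $\chi*g$ are therefore $O^*(X^{1-\kappa}Z^{\kappa/4})$. Partial summation now shows that each $q_0\leq Z^{1/2}$ contributes $O^*(Z^{-\kappa/4})$.
\end{proof}

\begin{lem}\label{l:sieve}
The non-zero $N\ll B$ that are not typical lie in $O(B^{12\kappa})$ square classes.
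\end{lem}

\begin{proof}
Distinct square classes give distinct primitive characters, of conductor at most $B^2$. If \eqref{eq:typical} fails, then $|\sum_{r\leq X}\chi(r)|\geq\frac12X^{1-\kappa}$ for one of the $O(B^\kappa\log B)$ numbers $X=Z^{1/4}(1+\frac14B^{-\kappa})^l\leq B$, with $l\geq0$ an integer. For such an $X$ choose an integer $k\ll1$ with $B^4\leq X^k\leq B^5$. The large sieve \cite[Theorem 7.13]{IK} and the divisor bound give
$$
\sum_\chi\Big|\sum_{r\leq X}\chi(r)\Big|^{2k}\ll(B^4+X^k)X^kB^\ve\ll X^{2k}B^\ve.
$$
So each $X$ accounts for $O(B^{10\kappa+\ve})$ characters.
\end{proof}

To average $R^*(N_\bu)$, we define
$$
\mathcal A(q)=\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}\prod_{j=0}^nS_j(a,q),\qquad
\mathfrak J_w=\int_\RR I_w(\beta)\prod_{j=3}^nI_j(\beta)\rd\beta,
$$
and $\mathfrak S(Z)=\sum_{q\leq Z}\mathcal A(q)$.

\begin{lem}\label{l:average}
We have
$$
\sum_{\bu\in\mathcal U}R^*(N_\bu)=\frac{\mathfrak S(Z)\mathfrak J_w}{\prod_{j=0}^n\gamma_j^{1/m_j}}B^\Gamma+O^*(B^\Gamma Z^{-1}).
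$$
\end{lem}

\begin{proof}
We move the sum over $\bu$ inside, where it factors. For $j\geq3$, splitting into residue classes as in \cite[Lemma 2.1]{BY} gives
$$
\frac1{U_j}\sum_{u\leq U_j}e\Big(\Big(\frac aq+\frac\beta B\Big)A_ju^{m_j}\Big)
=S_j(a,q)I_j(\beta)+O\Big(\min\Big\{1,\frac{q(1+|\beta|)}{U_j}\Big\}\Big).
$$
The error is $O^*(q^{1/4}(1+|\beta|)^{1/4}B^{-1/(4m)})$. By \eqref{eq:gauss} its total contribution is $O^*(B^{\Gamma-1/(4m)}Z^{3/4})$, which is acceptable.
\end{proof}

\subsection{The minor arcs}

We begin by expressing $R_{\mathfrak m}(N)$ through inner products. Let $G=\mathrm{SL}_2(\RR)$. Its metaplectic cover $\widetilde G$ consists of the pairs $\tilde g=(g,\varphi)$, where $g\in G$ has bottom row $(q,d)$ and $\varphi$ is a holomorphic square root of $q\tau+d$ on $\HH$. The group law is
$$
(g,\varphi)(g',\varphi')=(gg',\varphi(g'\tau)\varphi'(\tau)).
$$
We write $-\tilde g=(g,-\varphi)$, and call a function $f$ \emph{genuine} if $f(-\tilde g)=-f(\tilde g)$. We lift the matrices
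$$
\sn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\sa(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad
\sh(s,t)=\begin{pmatrix}1/t&0\\s&t\end{pmatrix},\quad
\sw(x)=\begin{pmatrix}0&-1/x\\x&0\end{pmatrix}
$$
to $\widetilde G$ by the principal square root, where $y,t>0$. Haar measure on $G$ is normalised to be $\mathrm dx\rd s\rd t$ in the coordinates $\sn(x)\sh(s,t)$.

Let $L=4|A|$, let $\Lambda=\Gamma_1(L)$ and let $\Lambda_\infty=\sn(\ZZ)$. Put $\theta(\tau)=\sum_{u\in\ZZ}e(u^2\tau)$. If $\lambda\in\Lambda$ has bottom row $(q,d)$, then $d\equiv1\bmod L$, and the transformation law of $\theta$ (see \cite{Shi}) gives
\begin{equation}\label{eq:theta}
\frac{\theta(|A_j|\lambda\tau)}{\theta(|A_j|\tau)}=\leg qd(q\tau+d)^{1/2}\qquad(0\leq j\leq2).
\end{equation}
Here $(\frac q\cdot)$ is the Kronecker symbol, which is a character modulo $|q|$ when $q\neq0$. We embed $\Lambda$ in $\widetilde G$ by means of the right-hand side of \eqref{eq:theta}. For genuine left $\Lambda$-invariant functions we put $\langle f,f'\rangle=\int_{\Lambda\backslash G}f\overline{f'}$.

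By Fourier inversion, $w(t)=\int_\RR\hat w_j(\xi)e(|c_j|(\xi+i)t)\rd\xi$, where $\hat w_j(\xi)\ll_k(1+|\xi|/P)^{-k}$. For $j\leq2$ let
$$
\Theta_j(\tilde g)=\int_\RR\hat w_j(\xi)\frac{\theta(|A_j|g(\xi+i))}{\varphi(\xi+i)}\rd\xi
$$
if $A_j>0$, and let $\Theta_j$ be the complex conjugate of this integral if $A_j<0$. The function
$$
\Phi(\tilde g)=\Theta_0(\tilde g)\Theta_1(\tilde g)\Theta_2(\tilde g)\big(1-\Psi(gi)\big)
$$
is smooth, genuine and left $\Lambda$-invariant. It depends on $P$ but not otherwise on $B$, and
\begin{equation}\label{eq:Phi}
\Phi(\sn(\alpha)\sa(1/B))=B^{-3/4}F_0(\alpha)F_1(\alpha)F_2(\alpha)\big(1-\Psi(\alpha+i/B)\big).
\end{equation}

Let $\phi$ be a real $C^1$ function with compact support in $(-\frac12,\frac12)\times(\frac12,\frac32)$. For $\nu\in\RR$ let $f_\nu$ be the genuine function with
$$
f_\nu(\sn(x)\sh(s,t))=e(\nu x)\phi(s,t)
$$
that vanishes where the bottom right entry is not positive. We form the Poincar\'e series
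$$
\mathcal P_{N,B}(\tilde g)=\mathcal P^\phi_{N,B}(\tilde g)=\sum_{\lambda\in\Lambda_\infty\backslash\Lambda}f_{N/B}(\sa(B)\lambda\tilde g).
$$
It is continuous and has compact support modulo $\Lambda$.

\begin{lem}\label{l:unfold}
There is an absolute finite set of pairs $(D,\phi)$, with $D$ a left-invariant differential operator and $\phi$ as above, such that
$$
R_{\mathfrak m}(N)=B^{-1/4}\sum_{(D,\phi)}\langle D\Phi,\mathcal P^\phi_{N,B}\rangle.
$$
Moreover $\|D\Phi\|\lesssim1$ for each of these $D$.
\end{lem}

\begin{proof}
Let $\phi_1(x)$ be $-\frac12\max(x,0)^2$ times a smooth cutoff that equals $1$ near $0$ and is supported in $(-\frac12,\frac12)$. Integration by parts gives $f(0)=\int f\phi_0+\int f'''\phi_1$ for all smooth $f$, where $\phi_0$ is smooth and supported in the same interval. We apply this in $s$ and in $t-1$, and express $\partial_s,\partial_t$ through left-invariant vector fields. This yields
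$$
\Phi(\tilde g)=\sum_{(D,\phi)}\iint(D\Phi)(\tilde g\,\sh(s,t))\phi(s,t)\rd s\rd t.
$$
In the coordinates $\sn(\alpha)\sa(1/B)\sh(s,t)$, Haar measure is $B\rd\alpha\rd s\rd t$. The first assertion now follows from \eqref{eq:Phi} on unfolding the inner products.

For the second, recall that $(\operatorname{Im}z)^{1/4}\theta(z)\ll\hgt(z)^{1/4}$, because $\theta$ is a modular form of weight $\frac12$. Also $\hgt(|A_j|z)\leq|A_j|\hgt(z)$, and $\log\hgt$ is $1$-Lipschitz for the hyperbolic metric. Hence
$$
\theta(|A_j|g\tau)/\varphi(\tau)\ll(1+|\xi|)^{1/2}\hgt(gi)^{1/4}\quad\text{for }|\tau-\xi-i|\leq\tfrac12.
$$
By Cauchy's formula, its $\tau$-derivatives at $\xi+i$ obey the same bound. A left-invariant operator acts on this function as a differential operator in $\tau$ with polynomial coefficients. So any fixed left-invariant derivative of $\Theta_j$ is $O^*(\hgt(gi)^{1/4})$.

The terms of $\Psi(gi)$ are $\psi(P^5\|(q,-a)g\|_2^2)$, and their left-invariant derivatives are $O(1)$. Finally, $\hgt(gi)\leq2P^5$ on the support of $\Phi$. Thus $D\Phi\lesssim1$ pointwise. This suffices, since $\Lambda\backslash G$ has volume $O(L^2)$.
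\end{proof}

Next we compute inner products of Poincar\'e series. We allow two frequencies and two heights, as this will be needed in \S\ref{s:lines}. Let $B_1,B_2\in[B,2B]$ and suppose that $NN'=k^2$ with $k\in\NN$. Put $\nu=N/B_1$ and $\nu'=N'/B_2$.

An element of $\Lambda$ with bottom row $(q,d)$ and $q\neq0$ equals $(\frac qd)\,\sn(\bar d/q)\sw(q)\sn(d/q)$ in $\widetilde G$, where $\bar d$ is its top left entry. Also $\sa(B_1)\sw(q)\sa(B_2)^{-1}=\sw(q/\sqrt{B_1B_2})$. We unfold one series and group the terms of the other according to $d\bmod q$. The identity coset contributes $O(B)$, and we obtain
\begin{equation}\label{eq:inner}
\langle\mathcal P_{N,B_1},\mathcal P_{N',B_2}\rangle=\sum_{\substack{q\neq0\\L\mid q}}K(q)H\Big(\frac q{\sqrt{B_1B_2}};\nu,\nu'\Big)+O(B),
\end{equation}
where
$$
K(q)=\sum_{\substack{d\bmod q\\d\equiv1\bmod L}}\leg qde\Big(\frac{N\bar d+N'd}q\Big),\qquad
H(x;\nu,\nu')=\int_Gf_\nu(\sw(x)\tilde g)\overline{f_{\nu'}(\tilde g)}\rd g.
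$$

To make $H$ explicit, note that for $t,t'>0$ we have
$$
\sw(x)\,\sn\Big(\frac{t'}{xt}\Big)\sh(s,t)=\pm\,\sn\Big(-\frac t{xt'}\Big)\sh\Big(\frac{x+st'}t,t'\Big).
$$
By continuity, the sign depends only on the sign of $x$. Therefore
$$
H(x;\nu,\nu')=\frac{\pm1}{|x|}\iiint\phi\Big(\frac{x+st'}t,t'\Big)\phi(s,t)\,e\Big(-\frac{\nu t}{xt'}-\frac{\nu't'}{xt}\Big)\frac{\mathrm ds\rd t\rd t'}t.
$$
So $H$ is supported in $|x|\leq2$ and $H\ll|x|^{-1}$. Its first partial derivatives are $O(|x|^{-3})$ for $\nu,\nu'\ll1$. We put
\begin{equation}\label{eq:Hpm}
H^\pm(x;\nu,\nu')=|x|^{1/2}\big(1-\psi(V|x|)\big)e\big(\mp2\sqrt{\nu\nu'}/x\big)H(x;\nu,\nu').
\end{equation}
These functions and their $x$-derivatives are $O(V^3)$.

To evaluate $K(q)$, write $q=q_0r$, with $L\mid q_0\mid(LNN')^\infty$, $r\geq1$ and $\gcd(r,LNN')=1$. By quadratic reciprocity and the Chinese remainder theorem,
$$
K(q)=K_0(r)\sum_{d\bmod r}\leg dre\Big(\frac{\bar q_0(N\bar d+N'd)}r\Big).
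$$
Here $K_0(r)$ is defined like $K(q_0)$, with $\bar rN$ and $\bar rN'$ in place of $N$ and $N'$, so that $|K_0(r)|\leq|q_0|$. Let $\epsilon_r$ be $1$ or $i$, according as $r\equiv1$ or $3\bmod4$. Sali\'e's formula \cite[Lemma 12.4]{IK} states that the sum over $d$ is
$$
\epsilon_rr^{1/2}\leg{q_0N}r\sum_{\substack{z\bmod r\\z^2\equiv1\bmod r}}e\Big(\frac{2k\bar q_0z}r\Big).
$$
The roots $z$ correspond to the factorisations of $r$ into two coprime parts. Thus
\begin{equation}\label{eq:salie}
K(q)=K_0(r)\epsilon_rr^{1/2}\leg{q_0N}r\sum_{\substack{ab=r\\ \gcd(a,b)=1}}e\Big(2k\Big(\frac{\overline{q_0b}}a-\frac{\overline{q_0a}}b\Big)\Big).
\end{equation}
We set
$$
\varpi^\pm(r)=|q_0|^{-1/2}K_0(r)\epsilon_r\leg{q_0}re\Big(\pm\frac{2k\bar r}{q_0}\Big).
$$
For given $q_0$, this has modulus at most $|q_0|^{1/2}$ and depends only on $r,N,N',k$ modulo $q_0$.

\begin{lem}\label{l:inner}
Let $W=V^{400}$. Up to an error $O^*(B^{3/2}V^{-1/2})$, the inner product \eqref{eq:inner} equals
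$$
(B_1B_2)^{1/4}\sum_\pm\sum_{q_0,a,b}\leg N{ab}\varpi^\pm(ab)\,e\Big(\pm\frac{4k\,\overline{q_0b}}a\Big)H^\pm\Big(\frac{q_0ab}{\sqrt{B_1B_2}};\nu,\nu'\Big),
$$
where the sum is over $0<|q_0|\leq V$, $1\leq a\leq W$ and $b\geq1$ such that
\begin{equation}\label{eq:cond}
L\mid q_0\mid(LNN')^\infty,\qquad\gcd(a,b)=\gcd(ab,LNN')=1.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:salie} we have $K(q)\ll|q_0|r^{1/2+\ve}$. So the terms of \eqref{eq:inner} with a given $q_0$ and with $|q|\leq X\ll B$ contribute $O^*(BX^{1/2}|q_0|^{-1/2})$ in absolute value. Within the permitted error we may therefore assume $|q_0|\leq V$ and insert the factor $1-\psi(V|x|)$, where $x=q/\sqrt{B_1B_2}$.

We now use the congruence
$$
\frac{\overline{q_0b}}a+\frac{\overline{q_0a}}b+\frac{\overline{ab}}{q_0}\equiv\frac1q\bmod1
$$
and the identity $k/q=\sqrt{\nu\nu'}/x$. They show that the term indexed by $(q_0,a,b)$ is $(B_1B_2)^{1/4}(\frac N{ab})$ times either of the two equal expressions
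\begin{equation}\label{eq:two}
\varpi^+(ab)\,e\Big(\frac{4k\,\overline{q_0b}}a\Big)H^+(x;\nu,\nu')
=\varpi^-(ab)\,e\Big(-\frac{4k\,\overline{q_0a}}b\Big)H^-(x;\nu,\nu').
\end{equation}
On the support we have $ab\geq B/(2V^2)>W^2$, so at most one of $a,b$ is $\leq W$. We use the first expression if $a\leq W$. If $b\leq W$, we use the second and exchange the names of $a$ and $b$. This gives the sum in the statement.

It remains to bound the terms with $a,b>W$. For these we use the estimate of Duke, Friedlander and Iwaniec \cite[Theorem 3]{DFI}. It states that for any integer $h\neq0$, and any sequences supported on $(X_1,2X_1]$ and $(X_2,2X_2]$,
\begin{equation}\label{eq:DFI}
\sum_{\gcd(y_1,y_2)=1}\alpha_{y_1}\beta_{y_2}e\Big(\frac{h\bar y_2}{y_1}\Big)\ll\|\alpha\|_2\|\beta\|_2(|h|+X_1X_2)^{\frac{14}{29}}(X_1+X_2)^{\frac1{58}+\ve}.
\end{equation}
Fix $q_0$, and fix $a,b$ modulo $q_0$ in one of at most $V^2$ ways. Then $\varpi^+(ab)$ is a constant of size at most $V^{1/2}$. Partial summation in $ab$ removes $H^+$ at the cost of a factor $O(V^3)$ and a condition $ab\leq X$, with $|q_0|X\ll B$.

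We split $a$ and $b$ into dyadic ranges and separate them in this condition by Perron's formula, which loses only logarithms. Then we apply \eqref{eq:DFI} with $y_1=a$, $y_2=|q_0|b$ and $|h|=4k\ll B$. Here $X_1X_2\ll B$ and $X_1+X_2\ll B/W$, so the bound is $O^*(BW^{-1/58})$. The total contribution is $O^*(B^{3/2}V^{11/2}W^{-1/58})$, which is acceptable.
\end{proof}

For $N\neq0$ let $N^\flat$ be the square-free integer in the square class of $N$.

\begin{lem}\label{l:minor}
If $|N^\flat|>V$, then $R_{\mathfrak m}(N)\lesssim B^{1/2}V^{-1/4}$.
\end{lem}

\begin{proof}
We apply Lemma \ref{l:inner} with $N'=N$ and $B_1=B_2=B$. Fix $q_0$, $a$ and the class of $b$ modulo $aq_0$, which is necessarily reduced. Up to a constant of size at most $V^{1/2}$, the summand is then $(\frac{4N}b)H^\pm$.

The conductor of $(\frac{4N}\cdot)$ is a multiple of $N^\flat$. It does not divide $aq_0$, since $\gcd(a,N)=1$ and $|q_0|<|N^\flat|$. So every twist of this character by a character modulo $a|q_0|$ is non-principal. By the P\'olya--Vinogradov inequality and partial summation, the sum over $b$ is $O^*(V^{7/2}(BVW)^{1/2})$.

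There are $O^*(VW^2)$ choices for $q_0$, $a$ and the class of $b$. Hence
$$
\|\mathcal P_{N,B}\|^2\lesssim BV^5W^{5/2}+B^{3/2}V^{-1/2}\lesssim B^{3/2}V^{-1/2}.
$$
The result follows from Lemma \ref{l:unfold} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The asymptotic formula}

In this subsection we assume that
\begin{equation}\label{eq:generic}
n\geq4,\quad\text{or}\quad n=3\text{ and $m_3$ is odd}.
\end{equation}
Under this assumption the integers $N_\bu$ are spread over many square classes.

\begin{lem}\label{l:classes}
Let $0<|d|\leq B^2$. The number of $\bu\in\mathcal U$ for which $dN_\bu$ is a square, possibly zero, is $O^*(B^{\Gamma-1/2-1/(3m)})$.
\end{lem}

\begin{proof}
If $n=3$, then $u_3$ is confined to one square class, which leaves at most $U_3^{1/2}$ values. If $n\geq4$, fix $u_4,\dots,u_n$ and put $N_0=-\sum_{j\geq4}A_ju_j^{m_j}$. The condition $N_0=0$ determines $u_4$ from the other variables, so we may assume that $N_0\neq0$.

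We apply the square sieve \cite{HB} to $f(u)=d(N_0-A_3u^{m_3})$. Let $\mathcal Q$ be the set of primes in $(U_3^{1/3},2U_3^{1/3}]$ that do not divide $2dm_3A_3N_0$. Modulo each of them $f$ has distinct roots. Weil's bound for the complete sums then gives
$$
\sum_{u\leq U_3}\leg{f(u)}{pp'}\ll U_3^{2/3}
$$
for distinct $p,p'\in\mathcal Q$. If $f(u)$ is a non-zero square, then $\sum_{p\in\mathcal Q}(\frac{f(u)}p)\geq\frac12\#\mathcal Q$. Taking the mean square over $u\leq U_3$ shows that this happens $O(U_3^{2/3}\log B)$ times. Finally, $f$ has at most one positive root.
\end{proof}

We define the singular series and the singular integral by
$$
\mathfrak S_{\bc;\bg}=\sum_{q=1}^\infty\mathcal A(q),\qquad\mathfrak J_\bc=\int_\RR\prod_{j=0}^nI_j(\beta)\rd\beta.
$$

\begin{thm}\label{t:M}
Assume \eqref{eq:generic}. Then $\mathfrak S_{\bc;\bg}$ and $\mathfrak J_\bc$ converge absolutely. There is $\eta_0>0$ such that, uniformly for $|\bg|\leq B^{\eta_0}$,
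$$
M_{\bc;\bg}(B)=\frac{\mathfrak S_{\bc;\bg}\mathfrak J_\bc}{\prod_{j=0}^n\gamma_j^{1/m_j}}B^\Gamma+O(B^{\Gamma-\eta_0}).
$$
\end{thm}

\begin{proof}
Call $\bu\in\mathcal U$ bad if $N_\bu=0$, or $N_\bu$ is not typical, or $|N_\bu^\flat|\leq V$. Every element of $\mathcal U_0$ is bad. By Lemmas \ref{l:sieve} and \ref{l:classes}, there are $O^*(B^{\Gamma-1/2-21\kappa})$ bad $\bu$. For these we use $R(N)\lesssim B^{1/2}$ and $R^*(N)\lesssim(BZ)^{1/2}$. For the others we use Lemmas \ref{l:major} and \ref{l:minor}. Then \eqref{eq:smooth} and Lemma \ref{l:average} give
\begin{equation}\label{eq:almost}
\frac{8M_{\bc;\bg}(B)}{B^\Gamma}=\frac{\mathfrak S(Z)\mathfrak J_w}{\prod_j\gamma_j^{1/m_j}}+O(B^\ve P^{-1})+O^*(Z^{-\kappa/4}+V^{-1/4}).
\end{equation}

We next complete the singular series. The function $\mathcal A$ is multiplicative. Suppose that $p\nmid\prod_jm_jA_j$ and $p\nmid a$. Then $S_j(a,p)\ll p^{-1/2}$, so $\mathcal A(p)\ll p^{-3/2}$ if $n\geq4$. If $n=3$, then
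$$
\mathcal A(p)=p^{-2}\sum_{u\bmod p}\leg{AA_3u^{m_3}}p=0,
$$
since $m_3$ is odd. For $l\geq2$, the terms of $S_3(a,p^l)$ with $p\nmid u$ cancel, and so $|\mathcal A(p^l)|\leq p^{-1-l/2}$. Using \eqref{eq:gauss} at the remaining primes, we find that
$$
\sum_{q=1}^\infty q^{1/4}|\mathcal A(q)|\ll B^\ve(\gamma_0\gamma_1\gamma_2)^{1/2}.
$$
Hence $\mathfrak S(Z)=\mathfrak S_{\bc;\bg}+O^*(Z^{-1/4})$ and $\mathfrak S_{\bc;\bg}\prod_j\gamma_j^{-1/m_j}\ll B^\ve$.

For $j\leq2$ we have $I_j(\beta)\ll(1+|\beta|)^{-1/2}$, so $\mathfrak J_\bc$ converges absolutely. The $j$th factor of $I_w(\beta)$ differs from $2I_j(\beta)$ by
$$
O\big(\min\{P^{-1},(1+|\beta|)^{-1/2}\}\big)=O\big(P^{-1/2}(1+|\beta|)^{-1/4}\big).
$$
Thus $\mathfrak J_w=8\mathfrak J_\bc+O(P^{-1/2})$. We insert these estimates into \eqref{eq:almost} and take $P=B^\delta$, with $\delta$ so small that every $O^*$ term is $O(1/P)$. The theorem follows with $\eta_0=\delta/3$.
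\end{proof}

\section{Campana points: proof of Theorem \ref{t:1}}\label{s:manin}

We continue to allow $n\geq3$, so that the argument can be reused in \S\ref{s:lines}. If $n\geq4$, let $N^\circ(B)=N(\PP^{n-1},\Delta;B)$ and $M^\circ_{\bc;\bg}(B)=M_{\bc;\bg}(B)$. If $n=3$, let $N^\circ(B)=N^\circ(\PP^2,\Delta;B)$, and let $M^\circ_{\bc;\bg}(B)$ count only the solutions for which $\prod_jA_ju_j^{m_j}$ is not a square.

Let $\mathcal V_j$ be the set of positive integers in which every prime factor has exponent between $m_j+1$ and $2m_j-1$. Each $m_j$-full integer is uniquely of the form
$$
x_j=\epsilon_jv_ju_j^{m_j},\qquad\epsilon_j=\pm1,\quad v_j\in\mathcal V_j,\quad u_j\in\NN.
$$
A square-free integer $r$ divides $x_j$ if and only if $s_j=r/\gcd(r,v_j)$ divides $u_j$. M\"obius inversion, as in \cite[\S2.1]{Zh}, therefore gives
\begin{equation}\label{eq:mobius}
N^\circ(B)=\frac12\sum_{\be,\bv,r}\mu(r)M^\circ_{\be\bc;\bg}(B),\qquad\gamma_j=v_js_j^{m_j}.
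\end{equation}
Here and below $\be\bc=(\epsilon_jc_j)_j$, and the sum is over $\be\in\{\pm1\}^{n+1}$, $\bv\in\prod_j\mathcal V_j$ and square-free $r\geq1$.

\begin{lem}\label{l:tail}
Let $\vartheta=1/(4m^2)$. For $1\leq T\leq B$ we have
$$
\sum_{\substack{\be,\bv,r\\|\bg|>T}}M^\circ_{\be\bc;\bg}(B)\ll B^{\Gamma+\ve}T^{-\vartheta}.
$$
\end{lem}

\begin{proof}
The sum counts certain pairs $(\bx,r)$ in which $x_j$ is $m_j$-full, $|\bx|\leq B$, $\sum_jc_jx_j=0$, and $r$ divides every $x_j$. For $i\neq j$ and $N\neq0$, the equation
\begin{equation}\label{eq:binary}
c_ix_i+c_jx_j=N
\end{equation}
has $O(B^\ve)$ solutions. Indeed, after multiplication by $(c_ic_j)^2$ both summands are squareful, and Proposition \ref{p:BD} applies. Recall also that there are $O(B^{1/m_j})$ choices for $x_j$.

Suppose first that $c_ix_i+c_jx_j=0$ for some $0\leq i<j\leq2$, say for $(i,j)=(0,1)$. If $n=3$, then $\prod_jc_jx_j$ is a square, which is excluded. If $n\geq4$, there are $O(B^{1/2})$ choices for $(x_0,x_1)$, and
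$$
c_2x_2+c_3x_3=-\sum_{j\geq4}c_jx_j.
$$
When the right-hand side is non-zero, the bound for \eqref{eq:binary} leaves $O(B^\ve)$ choices for $(x_2,x_3)$. When it is zero, $x_2$ and $x_4$ are determined by the other variables. Each $\bx$ admits $O(B^\ve)$ values of $r$. So these pairs contribute $O(B^{\Gamma-1/m+\ve})$, which is acceptable.

For the remaining pairs we may assume, by symmetry, that $\gamma_j>T$ for some $j\geq2$. Once $r$ and $x_2,\dots,x_n$ are chosen, there are $O(B^\ve)$ choices for $(x_0,x_1)$. The contribution is therefore
$$
\ll B^{\Gamma+\ve}T^{-\vartheta}\sum_{r,v_2,\dots,v_n}\prod_{j=2}^n\gamma_j^{-\rho_j},\qquad\rho_j=\frac1{m_j}-\vartheta.
$$
The last sum equals
$$
\prod_p\Bigg(\prod_{j=2}^n\Big(1+\sum_{l=m_j+1}^{2m_j-1}p^{-l\rho_j}\Big)+\prod_{j=2}^n\sum_{l=m_j}^{2m_j-1}p^{-l\rho_j}\Bigg).
$$
It converges, since $(m_j+1)\rho_j>1$ for each $j$ and $m_2\rho_2+m_3\rho_3>1$.
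\end{proof}

\begin{lem}\label{l:sum}
Suppose that there are numbers $\mathfrak C_{\be\bc;\bg}$ and $0<\eta_0\leq1$ such that
\begin{equation}\label{eq:hyp}
M^\circ_{\be\bc;\bg}(B)=\mathfrak C_{\be\bc;\bg}B^\Gamma+O(B^{\Gamma-\eta_0}),
\end{equation}
uniformly for all $\be$ and all $|\bg|\leq B^{\eta_0}$. Then $N^\circ(B)=cB^\Gamma+O(B^{\Gamma-\eta})$ for some $\eta>0$, where $c$ is the absolutely convergent sum $\frac12\sum_{\be,\bv,r}\mu(r)\mathfrak C_{\be\bc;\bg}$.
\end{lem}

\begin{proof}
By \eqref{eq:hyp}, each $\mathfrak C_{\be\bc;\bg}$ is non-negative. Since $v_j$ and $r$ divide $\gamma_j$, there are $O(T^{n+2})$ triples $(\be,\bv,r)$ with $|\bg|\leq T$. Let $T$ and $B$ be related by $T^{n+3}=B^{\eta_0}$. Then \eqref{eq:hyp} and Lemma \ref{l:tail} give
$$
\sum_{\substack{\be,\bv,r\\T/2<|\bg|\leq T}}\mathfrak C_{\be\bc;\bg}\ll T^{-1}+B^\ve T^{-\vartheta}\ll T^{-\vartheta/2}.
$$
This holds for all large $T$. So the series for $c$ converges absolutely, and its terms with $|\bg|>T$ sum to $O(T^{-\vartheta/2})$. Splitting \eqref{eq:mobius} at $|\bg|=T$ now gives $N^\circ(B)=cB^\Gamma+O(B^\Gamma T^{-\vartheta/2})$.
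\end{proof}

For the rest of this section assume \eqref{eq:generic}. Theorem \ref{t:M} then supplies \eqref{eq:hyp}. This is immediate for $n\geq4$. For $n=3$, the excluded solutions have $\bu\in\mathcal U_0$, so they are negligible by Lemmas \ref{l:trivial} and \ref{l:classes}. It remains to identify $c$ and to prove that it is positive.

Fix $\be$ and $\bv$. Define
$$
\sigma_p(\be,\bv)=\lim_{l\to\infty}p^l\operatorname{vol}\left\{(u_0,\dots,u_n)\in\ZZ_p^{n+1}:
\begin{array}{l}
\sum_j\epsilon_jc_jv_ju_j^{m_j}\equiv0\bmod p^l\\
p\nmid v_ju_j\text{ for some }j
\end{array}\right\}.
$$
Then $\sigma_p=\sigma_p'-\sigma_p''$, where $\sigma_p'$ is defined without the second condition and $\sigma_p''$ with its negation. By orthogonality, $\mathfrak S_{\be\bc;\bg}$ is the product of the $p$-adic densities of its equation. Replacing $s_ju_j$ by $u_j$ in these densities shows that the limits exist and that
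$$
\frac{\mathfrak S_{\be\bc;\bg}}{s_0\cdots s_n}=\prod_{p\nmid r}\sigma_p'\prod_{p\mid r}\sigma_p''.
$$
Summing against $\mu(r)$, we conclude that
\begin{equation}\label{eq:c}
c=\frac12\sum_{\be\in\{\pm1\}^{n+1}}\mathfrak J_{\be\bc}\sum_{\bv\in\prod_j\mathcal V_j}\ \prod_{j=0}^nv_j^{-1/m_j}\prod_p\sigma_p(\be,\bv).
\end{equation}

Every term in \eqref{eq:c} is non-negative. A term is positive if $\mathfrak J_{\be\bc}$ and all the $\sigma_p$ are positive. Indeed, $\prod_p\sigma_p'$ then converges absolutely to a positive number, and the absolute convergence in Lemma \ref{l:sum} shows that $\sum_p\sigma_p''<\infty$.

To find such a term, choose $\be$ so that $\epsilon_jc_j$ is positive for $j\leq2$ and negative for $j\geq3$. Then $\sum_j\epsilon_jc_jt_j^{m_j}$ has a non-singular zero in $(0,1)^{n+1}$, and so $\mathfrak J_{\be\bc}>0$.

Put $E_0=2|c_0\cdots c_n|$. For each $p\mid E_0$ there are $0\leq i<j\leq2$ such that $c_ic_j$ has even $p$-adic valuation. By Dirichlet's theorem we can choose distinct primes $\ell_0,\ell_1,\ell_2\nmid E_0$ such that $-|c_ic_j|\ell_i\ell_j$ is a square in $\QQ_p$, for each $p\mid E_0$ and its pair $(i,j)$. The positive definite form
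\begin{equation}\label{eq:Q0}
Q_0=|c_0|\ell_0^3u_0^2+|c_1|\ell_1^3u_1^2+|c_2|\ell_2^3u_2^2
\end{equation}
is then isotropic over $\QQ_p$ for every $p\nmid\ell_0\ell_1\ell_2$. Modulo $\ell_j$ it has rank $2$, so it represents every $\ell_j$-adic unit.

Now take $\bv=(\ell_0^3,\ell_1^3,\ell_2^3,1,\dots,1)$. For $p\nmid\ell_0\ell_1\ell_2$ we use a primitive zero of $Q_0$ with $u_3=\dots=u_n=0$. For $p=\ell_j$ we use a solution of $Q_0=|c_3|$ with $u_3=1$ and all later variables zero. In both cases we have a non-singular $p$-adic solution with $p\nmid v_iu_i$ for some $i$, and Hensel's lemma gives $\sigma_p(\be,\bv)>0$. Thus $c>0$. This proves Theorem \ref{t:1}, and also Theorem \ref{t:2} for odd $m$.

\section{Four lines in the plane: proof of Theorem \ref{t:2}}\label{s:lines}

It remains to treat the case where $n=3$ and $m=m_3$ is even. If $A_0A_1A_2A_3$ is a square, then $M^\circ_{\bc;\bg}(B)=0$. Otherwise $M^\circ_{\bc;\bg}(B)=M_{\bc;\bg}(B)$. So \eqref{eq:hyp} follows from the next lemma, applied to each $\be\bc$.

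\begin{lem}\label{l:even}
There is $\eta_0>0$ with the following property. If $A_0A_1A_2A_3$ is not a square, then there is a number $\mathfrak C_{\bc;\bg}$ such that
$$
M_{\bc;\bg}(B)=\mathfrak C_{\bc;\bg}B^\Gamma+O(B^{\Gamma-\eta_0}),
$$
uniformly for $|\bg|\leq B^{\eta_0}$.
\end{lem}

\begin{proof}
By dyadic summation, it is enough to show that $M_{\bc;\bg}(B_1)/B_1^\Gamma$ varies by $O(B^{-\eta_0})$ as $B_1$ runs over $[B,2B]$. We use the parameters $P=B^\delta$, $V=B^{\kappa/100}$ and $Z=B^\kappa$ for all these heights. Then $w$, $\Phi$, $\mathfrak S(Z)$ and $\mathfrak J_w$ do not depend on $B_1$.

We have $N_u=-A_3u^m$, and $\mathcal U_0$ is empty. The character in \eqref{eq:typical} is non-principal and has conductor $O(P^4)$, so every $N_u$ is typical if $\delta$ is small. For $B_1,B_2\in[B,2B]$ put
$$
X_i=(B_i/\gamma_3)^{1/m},\qquad\mathcal E^\phi_{B_i}=\frac1{X_iB_i^{3/4}}\sum_{u\leq X_i}\mathcal P^\phi_{N_u,B_i}.
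$$
By \eqref{eq:smooth} and Lemmas \ref{l:major}, \ref{l:average} and \ref{l:unfold},
\begin{equation}\label{eq:even}
\begin{split}
\frac{8M_{\bc;\bg}(B_1)}{B_1^\Gamma}={}&\frac{\mathfrak S(Z)\mathfrak J_w}{\prod_j\gamma_j^{1/m_j}}+\gamma_3^{-1/m}\sum_{(D,\phi)}\langle D\Phi,\mathcal E^\phi_{B_1}\rangle\\
&+O(B^\ve P^{-1})+O^*(Z^{-\kappa/4}).
\end{split}
\end{equation}

We claim that for each $\phi$ there is a number $\Xi$, independent of $B_1,B_2\in[B,2B]$, such that
\begin{equation}\label{eq:claim}
\langle\mathcal E^\phi_{B_1},\mathcal E^\phi_{B_2}\rangle=\Xi+O^*(V^{-1/2}).
\end{equation}
Granted this, expanding the square gives $\|\mathcal E^\phi_{B_1}-\mathcal E^\phi_{B_2}\|\lesssim V^{-1/4}$. Since $\|D\Phi\|\lesssim1$, the lemma then follows from \eqref{eq:even}, with $\delta$ small and $\eta_0=\delta/3$.

To prove \eqref{eq:claim}, we apply Lemma \ref{l:inner} with
$$
N=N_u,\qquad N'=N_{u'},\qquad k=|A_3|(uu')^{m/2},
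$$
and sum over $u\leq X_1$ and $u'\leq X_2$. Its error term is acceptable. The conditions \eqref{eq:cond} become
$$
L\mid q_0\mid(LA_3uu')^\infty,\quad\gcd(a,LA_3uu')=\gcd(b,aq_0A_3)=1,\quad\gcd(b,uu')=1,
$$
and under them $(\frac N{ab})=(\frac{-A_3}{ab})$. We make this replacement and then detect the last condition by $\sum_{l\mid\gcd(b,uu')}\mu(l)$.

For given $u,u'$ there are $O(B^\ve)$ choices for $q_0$ and $l$, and $O(B/(al))$ relevant multiples $b$ of $l$. So the terms with $l>W$ contribute $O^*(B^{3/2}V^{7/2}/W)$ to each inner product, and may be discarded.

Now fix the sign $\pm$ and integers $0<|q_0|\leq V$ and $a,l\leq W$. What is left of the summand is $(B_1B_2)^{1/4}$ times two factors. The first is arithmetic and includes all the summation conditions. It has modulus at most $V^{1/2}$, does not involve $B_1$ or $B_2$, and is periodic in each of $u,u',b$, with period
$$
\Pi=|A_3q_0|al\lesssim VW^2.
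$$
The second factor is
$$
H^\pm(x;-c_3\xi^m,-c_3\xi'^m),\qquad x=\frac{q_0ab}{\sqrt{B_1B_2}},\quad\xi=\frac u{X_1},\quad\xi'=\frac{u'}{X_2}.
$$
As a function of $(x,\xi,\xi')\in\RR\times[0,1]^2$, it too is independent of $B_1$ and $B_2$. It is supported in $|x|\leq2$. Since $\sqrt{\nu\nu'}=|c_3|(\xi\xi')^{m/2}$ is a polynomial, \eqref{eq:Hpm} shows that it and its first derivatives are $O(V^3)$.

We split $u,u',b$ into classes modulo $\Pi$ and compare each sum with an integral. The sum over $u,u',b$ is then
$$
X_1X_2(B_1B_2)^{3/4}\Big(\Xi^\pm_{q_0,a,l}+O^*\big(V^{7/2}\Pi B^{-1/m}\big)\Big).
$$
Here $\Xi^\pm_{q_0,a,l}$ is $(|q_0|a)^{-1}$ times the mean value of the first factor, times the integral of the second factor over the region $q_0x>0$. It is independent of $B_1$ and $B_2$.

There are $O(VW^2)$ choices for $q_0,a,l$. After normalisation, the total error is thus $O^*(V^6W^4B^{-1/m})$. This is $O^*(V^{-1/2})$, because $W=V^{400}$ and $V^{10000}\leq B^{1/m}$. So \eqref{eq:claim} holds with $\Xi=\sum\Xi^\pm_{q_0,a,l}$.
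\end{proof}

Lemma \ref{l:sum} now gives $N^\circ(B)=cB^\Gamma+O(B^{\Gamma-\eta})$. In view of the power saving, to prove that $c>0$ it suffices to show that
\begin{equation}\label{eq:lower}
N^\circ(B)\gg B^{\Gamma-\ve}
\end{equation}
for every $\ve>0$.

We use the theorem of Duke and Schulze-Pillot \cite{DSP}, together with Siegel's lower bound for class numbers, in the following form. For a positive definite integral ternary form there is a finite set of exceptional square classes. Every sufficiently large integer $N$ outside these classes that is primitively represented over each $\ZZ_p$ has $\gg N^{1/2-\ve}$ primitive representations over $\ZZ$.

We apply this to the form $Q_0$ in \eqref{eq:Q0}, whose construction did not use \eqref{eq:generic}. For $p\mid E_0$ it is isotropic over $\QQ_p$, so it primitively represents all sufficiently divisible $p$-adic integers. For $p=\ell_j$ it represents all units. For the other $p$ it primitively represents all of $\ZZ_p$. Hence there is an $m$-full power $E$ of $E_0$ such that every positive multiple of $E$ co prime to $\ell_0\ell_1\ell_2$ is primitively represented over each $\ZZ_p$.

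Fix a prime $\ell\nmid E\ell_0\ell_1\ell_2$ for which the square class of $|c_3|E\ell$ is not exceptional. Consider the integers
$$
N=|c_3|E\ell^{m+1}u^m\in[B/2,B],\qquad\gcd(u,E\ell_0\ell_1\ell_2)=1.
$$
There are $\gg B^{1/m}$ of them. Each has $\gg B^{1/2-\ve}$ primitive representations by $Q_0$, and by Lemma \ref{l:trivial} only $O(B^\ve)$ of these have a zero coordinate. For the others, put
$$
x_j=\operatorname{sgn}(c_j)\ell_j^3u_j^2\quad(0\leq j\leq2),\qquad x_3=-N/c_3.
$$
Then $x_j$ is $m_j$-full, $|\bx|\leq B$ and $\sum_jc_jx_j=0$. The product $\prod_jc_jx_j$ is negative, so it is not a square. A prime dividing $x_0,x_1,x_2$ would be one of the $\ell_j$ and would divide $N$, which is impossible. Since each $\bx$ arises at most $8$ times, this proves \eqref{eq:lower} and completes the proof of Theorem \ref{t:2}.

\end{document}
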